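\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\glie}{\mathfrak g}
\newcommand{\fX}{\mathcal X}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SU}{\operatorname{SU}}

\title[Lifting actions by geometric means]
{Lifting group actions to line bundles by geometric means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act smoothly on a manifold $X$. A theorem of
Hattori and Yoshida classifies the lifts of the action to a complex line
bundle $L$ by the extensions of $c_1(L)$ to $H^2_G(X;\ZZ)$. We give a short
elementary proof. An extension of $c_1(L)$ gives a lift which depends on a
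parameter in a special unitary group, and the geometric mean over this
parameter is a true lift. As consequences we recover results of
Mundet i Riera on invariant connections.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let a compact Lie group $G$ act smoothly, on the left, on a manifold $X$, and
let $L\to X$ be a smooth complex line bundle. By a \emph{lift} we mean a
smooth action of $G$ on $L$ which covers the given one and is linear on the
fibres. Two lifts are \emph{equivalent} if they are conjugate under a gauge
transformation, that is, under multiplication by a smooth function
$X\to\CC^*$. We ask when lifts exist, and how many there are up to
equivalence.

Early answers, for simply connected groups, were given by Stewart \cite{S}
and Kostant \cite{Ko}. The general answer is due to Hattori and Yoshida
\cite{HY}. To state it, put $X_G=EG\times_GX$ and
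$H^*_G(X;\ZZ)=H^*(X_G;\ZZ)$, and let $\iota:X\to X_G$ be a fibre of
$X_G\to BG$. A lift turns $L_G=EG\times_GL$ into a line bundle over $X_G$, and
its equivariant Chern class is $c_1^G(L)=c_1(L_G)$.

\begin{theorem}\label{main}
The equivariant Chern class induces a bijection
$$\{\text{lifts to }L\}/\text{equivalence}\ \longrightarrow\
\{l\in H^2_G(X;\ZZ)\mid \iota^*l=c_1(L)\}.$$
In particular, a lift exists exactly when $c_1(L)$ is in the image of
$\iota^*$. If $L$ is Hermitian, the same holds for unitary lifts modulo
unitary gauge transformations.
\end{theorem}

This is Theorem 1.1 of Mundet i Riera's paper \cite{M}. There $X$ is compact
and both $X$ and $G$ are connected; we do not need these assumptions.

Several proofs are known. Hattori and Yoshida study an obstruction class in
the continuous group cohomology $H^2(G;C(X,S^1))$; our account of their work
follows \cite{BG,Y}. Lashof, May and Segal \cite{LMS} and Rezk \cite{Re} use
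equivariant classifying spaces. The proof in \cite{M} uses the Cartan model,
monodromy along circle subgroups, and a separate argument for torsion. See
also \cite[Appendix C]{GGK}. The shortest proofs we know are those of
Brylinski \cite[Proposition A-1]{B} and of Atiyah and Segal
\cite[Proposition 6.3]{AS}. They identify both equivariant line bundles and
Borel cohomology with sheaf cohomology groups of the simplicial space
$G^\bullet\times X$. They then compare these groups using the exponential
sequence, a spectral sequence, and the vanishing of the cohomology of $G$
with coefficients in real functions.

Our proof writes the lift down. Embed $G$ in a special unitary group $K$. A
class $l$ with $\iota^*l=c_1(L)$ gives a lift over $K\times X$, that is, a
family of isomorphisms $A(g,k,x):L_x\to L_{gx}$ depending on $k\in K$. The
required lift is
$$a(g,x)=\exp\int_K\log A(g,k,x)\,dk.$$
This makes sense because $K$ is simply connected, and it is an action because
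geometric means are multiplicative and translation invariant. The same mean,
applied to gauge transformations, gives uniqueness. Apart from the textbook
facts listed in section \ref{cohomology}, we use only the existence of
logarithms and of Haar measure. No obstruction class, sheaf cohomology,
spectral sequence or connection appears, and torsion needs no special
treatment.

Two ingredients are old. One is the replacement of $X$ by its product with a
highly connected free $G$-space, which underlies the Borel construction and
is used for algebraic line bundles by Edidin and Graham \cite{EG}. The other
is the use of Haar measure to kill additive cocycles, as in
\cite{HY,B,AS,Re}. Lemma \ref{mean} below may also be seen as a smooth
substitute for Rosenlicht's factorisation of invertible functions on a
product of varieties \cite{Ro}. The step which we have not found in the
literature is to take the geometric mean of the action itself over $K$.

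In \cite{M}, Theorem \ref{main} is derived from a result on connections. That
order can now be reversed. In the next two statements $G$ and $X$ are
connected, $X$ is compact and $L$ is Hermitian. For $s\in\glie=\operatorname{Lie}G$,
let $\fX(s)$ be the vector field generated by $\exp(ts)$. The
\emph{derivative} of a lift is the family of operators
$$D_s\sigma(x)=\tfrac{d}{dt}\big|_{t=0}\exp(-ts)\cdot\sigma(\exp(ts)x)$$
on sections of $L$. Suppose that $\iota^*l=c_1(L)$, and let $\alpha-\mu$
represent $-2\pi i\,l$ in the Cartan complex with differential
$d_\glie=d+\iota_{\fX}$. Here $\alpha$ is an invariant imaginary $2$-form and
$\mu:X\to i\glie^*$ is equivariant. Let $\TT^G_\alpha(\mu)$ be the set of gauge
classes of unitary connections $\nabla$ with curvature $\alpha$ for which
$\nabla_{\fX(s)}+\mu(s)$ is the derivative of a lift. Let $o:G\to X$ be an
orbit map.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{M}}]\label{connections}
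The set $\TT^G_\alpha(\mu)$ is nonempty, and it is a translate of the kernel of
$$o^*:H^1(X;\RR)/H^1(X;\ZZ)\to H^1(G;\RR)/H^1(G;\ZZ).$$
So it is a finite union of tori of dimension
$b_1(X)-\operatorname{rank}o_*H_1(G;\ZZ)$. For a Hamiltonian action it contains
every gauge class with curvature $\alpha$.
\end{theorem}

The subtorus in the statement of \cite{M} must be allowed to be disconnected.
If $S^1$ acts on $X=S^1$ by $t\cdot x=t^2x$, the kernel has two points.

\begin{corollary}[{\cite[Corollary 1.3]{M}}]\label{power}
For a Hamiltonian action on a compact symplectic manifold there is an integer
$m\geq1$, independent of $L$, such that whenever a unitary connection $\nabla$
on $L$ has invariant curvature, some unitary lift to $L^m$ preserves
$\nabla^{\otimes m}$.
\end{corollary}

Section \ref{cohomology} translates equivariant classes into lifts over
$K\times X$, and section \ref{geometric} brings these lifts down to $X$.
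Together they prove Theorem \ref{main}. Section \ref{proofs} records this and
deduces the other two statements.

\section{Equivariant cohomology}\label{cohomology}

Cohomology in this section has integer coefficients. We need three standard
facts.
\begin{itemize}
\item[(a)] The first Chern class is a bijection from isomorphism classes of
smooth line bundles on a manifold $Y$ to $H^2(Y)$.
\item[(b)] If $G$ acts freely on a manifold $Z$, then $Z\to Z/G$ is a smooth
principal bundle, and $M\mapsto M/G$ is a bijection from isomorphism classes of
$G$-line bundles on $Z$ to those of line bundles on $Z/G$. Its inverse is
pullback.
\item[(c)] The projection of a fibre bundle with $2$-connected fibre induces an
isomorphism on $H^2$. (Use the homotopy exact sequence, Whitehead's theorem
and universal coefficients.)
\end{itemize}

Choose an embedding $G\subset\operatorname{U}(n)\subset\SU(n+1)=:K$ with $n\geq1$.
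The group $K$ is compact and $2$-connected. Let $G$ act on $Z=K\times X$ by
$g(k,x)=(gk,gx)$. This action is free, and the projection $p:Z\to X$ is
equivariant.

\begin{lemma}\label{upstairs}
The map $p_G^*:H^2_G(X)\to H^2_G(Z)$ is an isomorphism, and
$(p_G^*)^{-1}c_1^G$ is a bijection from equivalence classes of lifts to $p^*L$
onto $\{l\in H^2_G(X)\mid\iota^*l=c_1(L)\}$.
\end{lemma}

\begin{proof}
The maps $p:Z\to X$, $p_G:Z_G\to X_G$ and $q:Z_G\to Z/G$ are bundles with
fibres $K$, $K$ and $EG$. By (c), each induces an isomorphism on $H^2$. A
$G$-line bundle $M$ on $Z$ satisfies $M_G\cong q^*(M/G)$. So by (a) and (b),
the formula $c_1^G(M)=p_G^*l$ defines a bijection between isomorphism classes
of $G$-line bundles $M$ on $Z$ and classes $l\in H^2_G(X)$.

Restricting this formula to the fibre $Z\subset Z_G$ gives
$c_1(M)=p^*\iota^*l$. Hence $\iota^*l=c_1(L)$ if and only if $M\cong p^*L$ as an
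ordinary line bundle. The isomorphism classes of such $M$ are precisely the
equivalence classes of lifts to $p^*L$.
\end{proof}

\section{The geometric mean}\label{geometric}

We write $dk$ and $dg$ for the Haar probability measures of $K$ and $G$.

\begin{lemma}\label{mean}
Let $N\to Y$ be a line bundle over a manifold, and let
$s(k,y)\in N_y\setminus\{0\}$ depend smoothly on $(k,y)\in K\times Y$. There
are a unique smooth function $f:K\times Y\to\CC$ and a unique smooth nowhere
vanishing section $\bar s$ of $N$ such that
$$s(k,y)=e^{f(k,y)}\,\bar s(y)\qquad\text{and}\qquad
\int_Kf(k,y)\,dk=0\quad\text{for all }y.$$
\end{lemma}

\begin{proof}
The function $s(k,y)/s(1,y)\in\CC^*$ equals $1$ on $\{1\}\times Y$. Since $K$ is
simply connected, every loop in $K\times Y$ can be deformed into
$\{1\}\times Y$. So this function has a smooth logarithm $\lambda$. Put
$\bar\lambda(y)=\int_K\lambda(k,y)\,dk$, and take $f=\lambda-\bar\lambda$ and
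$\bar s(y)=e^{\bar\lambda(y)}s(1,y)$.

If $f'$ comes from another factorisation, then $e^{f-f'}$ does not depend on
$k$. As $K$ is connected, neither does $f-f'$. Its mean is zero, so $f=f'$,
and $\bar s$ is then determined.
\end{proof}

We call $\bar s$ the \emph{geometric mean} of $s$. Uniqueness holds for each
$y$ separately, as one sees by taking $Y$ to be a point.

\begin{lemma}\label{descent}
Pullback by $p$ is a bijection from equivalence classes of lifts to $L$ onto
equivalence classes of lifts to $p^*L$.
\end{lemma}

\begin{proof}
Write $z=(k,x)$. A lift to $p^*L$ is a smooth family of linear isomorphisms
$A(g,z):L_x\to L_{gx}$ such that
\begin{equation}\label{action}
A(gh,z)=A(g,hz)\,A(h,z).
\end{equation}
The lifts pulled back from $L$ are the families which do not depend on $k$.

\emph{Surjectivity.} Apply Lemma \ref{mean} to $A$, with $Y=G\times X$ and
$N_{(g,x)}=\Hom(L_x,L_{gx})$. We get $A(g,z)=e^{f(g,z)}a(g,x)$, and
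(\ref{action}) becomes
$$e^{f(gh,z)}\,a(gh,x)=e^{f(g,hz)+f(h,z)}\,a(g,hx)\,a(h,x).$$
Both exponents have mean zero in $k$, because $dk$ is invariant under
$k\mapsto hk$. Uniqueness in Lemma \ref{mean} therefore gives
$$a(gh,x)=a(g,hx)\,a(h,x),\qquad f(gh,z)=f(g,hz)+f(h,z).$$
The first identity says that $a$ is a lift to $L$. Put
$F(z)=\int_Gf(g,z)\,dg$, a smooth function on $Z$. Integrating the second
identity over $g$ gives $F(z)=F(hz)+f(h,z)$. Thus
$$A(h,z)=e^{-F(hz)}\,a(h,x)\,e^{F(z)},$$
and $A$ is equivalent to the pullback of $a$.

\emph{Injectivity.} Let $a$ and $a'$ be lifts to $L$ with equivalent
pullbacks, so that for some smooth $u:K\times X\to\CC^*$
$$a'(g,x)\,u(k,x)=u(gk,gx)\,a(g,x).$$
Write $u(k,x)=e^{\varphi(k,x)}\bar u(x)$ as in Lemma \ref{mean}. Both
$\varphi(k,x)$ and $\varphi(gk,gx)$ have mean zero in $k$, so uniqueness gives
$a'(g,x)\,\bar u(x)=\bar u(gx)\,a(g,x)$. Hence $a$ and $a'$ are equivalent.
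\end{proof}

\section{Proofs of the results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}
Compose the bijections of Lemmas \ref{descent} and \ref{upstairs}. The
composite is $c_1^G$, because $c_1^G(p^*L)=p_G^*c_1^G(L)$ for every lift to $L$.

The unitary case has the same proof. Facts (a) and (b) hold for Hermitian
line bundles up to isometry. If $|s|=1$ in Lemma \ref{mean}, then $\lambda$ and
$f$ are imaginary and $|\bar s|=1$. So all the maps constructed in Lemma
\ref{descent} are unitary. \qed

\subsection{Proof of Theorem \ref{connections}}
By Theorem \ref{main} there is a unitary lift with class $l$. Let $D$ be its
derivative, and let $\nabla'$ be an invariant unitary connection, obtained by
averaging, with curvature $\alpha'$. Put $\mu'(s)=D_s-\nabla'_{\fX(s)}$.
Equivariant Chern--Weil theory \cite{BV,BT} says that $\alpha'-\mu'$ is
$d_\glie$-closed and represents $-2\pi i\,l$. So
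$\alpha-\mu=\alpha'-\mu'+d_\glie\beta$ for an invariant imaginary $1$-form
$\beta$. The connection $\nabla=\nabla'+\beta$ has curvature $\alpha$, and
$\nabla_{\fX(s)}+\mu(s)=D_s$. Thus $[\nabla]\in\TT^G_\alpha(\mu)$.

The gauge classes with curvature $\alpha$ are the $[\nabla+2\pi i\eta]$, with
$\eta$ real and closed, and they are parametrised by
$[\eta]\in H^1(X;\RR)/H^1(X;\ZZ)$. Since $G$ is connected, we may take $\eta$
invariant. By Cartan's formula $\chi(s)=\eta(\fX(s))$ is then constant on $X$,
and the operators attached to $\nabla+2\pi i\eta$ are $D_s+2\pi i\chi(s)$.

A lift with this derivative must equal the chosen lift times
$e^{-2\pi i\chi(s)}$ at $\exp(s)$. As $\exp$ is onto, such a lift exists exactly
when $-2\pi i\chi$ is the derivative of a character of $G$. Now $o^*\eta$ is the
closed left invariant form with value $\chi$ at the identity, so this happens
exactly when $o^*\eta$ has integral periods.

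Finally, every class in $H_1(G;\ZZ)$ is represented by a homomorphism
$S^1\to G$. For a Hamiltonian action this circle fixes the maxima of its
Hamiltonian, so $o_*=0$ on $H_1$ and hence $o^*=0$. \qed

\subsection{Proof of Corollary \ref{power}}
Kirwan \cite[Proposition 5.8]{Ki} proved that for such an action
$\iota^*:H^*_G(X;\QQ)\to H^*(X;\QQ)$ is onto. So
$H^2(X;\ZZ)/\iota^*H^2_G(X;\ZZ)$ is finite; let $m$ be its order. By Theorem
\ref{main}, $L^m$ has a unitary lift. The average $\nabla'$ of
$\nabla^{\otimes m}$ under this lift is invariant, and it has the same curvature
as $\nabla^{\otimes m}$. The imaginary $1$-form $\nabla^{\otimes m}-\nabla'$ is
therefore closed, and its average is zero. Since $G$ is connected, it is
exact. So a unitary gauge transformation carries $\nabla'$ to
$\nabla^{\otimes m}$, and conjugating the lift by it gives the result. \qed

\end{document}
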